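# A Compact DAG for Subsequence Covers, with Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string $C$ is a *subsequence cover* (s-cover) of a string $S$ if every position of $S$ is used by some occurrence of $C$ as a subsequence. Charalampopoulos et al., who introduced s-covers, left open the complexity of three problems: deciding whether a proper s-cover exists, finding a shortest one, and counting them. Their algorithm for a shortest s-cover is linear in the length $n$ of $S$, but doubly exponential in the alphabet size $\sigma$. In this paper we settle the three problems. By adapting the swing-based DAG that Conte et al. devised for maximal common subsequences, we find a shortest s-cover in $2^{O(\sigma\log\sigma)}n$ time, and count all s-covers in polynomial time over every fixed alphabet. Over general alphabets, we prove that the three problems are respectively NP-complete, NP-hard to approximate within $n^{1-\varepsilon}$, and #P-complete. The exponent $\sigma\log\sigma$ is optimal, up to a constant factor, under the Exponential Time Hypothesis.

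## 1 Introduction

A *cover* of a string is a substring whose occurrences together touch all of its positions. Covers are a classical form of regularity in strings, and a shortest one can be found in linear time [1]. The *subsequence cover*, or *s-cover*, of Charalampopoulos et al. [3] allows the occurrences to have gaps. For example, $\mathtt{ACG}$ is an s-cover of $S=\mathtt{ACAGCG}$, as it occurs at positions $1,2,4$ and $3,5,6$. An s-cover other than $S$ itself is *proper*, and $S$ is *s-primitive* if it has no proper s-cover. Local search does not find s-covers: deleting any single letter of $\mathtt{ACAGCG}$ gives a string that is not one.

A given candidate can be tested in linear time [3], and this test opens the recent problem collection [6]. To find a shortest s-cover, the algorithm of [3] tries every candidate up to the maximum length of an s-primitive string. That length is at least exponential in the alphabet size $\sigma$, so the running time is doubly exponential in $\sigma$. For general alphabets, the complexity of testing s-primitivity, of finding a shortest s-cover, and of counting s-covers was left open, with hardness as the expected answer.

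We answer these questions as follows, where $n=|S|$.

- We find a shortest s-cover, and thus test s-primitivity, in $2^{O(\sigma\log\sigma)}n$ time. A DAG storing all shortest s-covers can be built in $2^{O(\sigma\log\sigma)}n^2$ time (Theorem 10).
- We count all s-covers in $n^{\sigma+O(1)}$ time (Theorem 10).
- We show that testing s-primitivity is coNP-complete and counting s-covers is #P-complete (Theorem 13). Approximating a shortest s-cover within $n^{1-\varepsilon}$ is NP-hard (Theorem 14).
- We show that s-primitivity cannot be tested in $2^{o(\sigma\log\sigma)}n^{O(1)}$ time unless the Exponential Time Hypothesis (ETH) fails (Theorem 15).

Our algorithm follows the method of Conte, Grossi, Punzi and Uno [5] for maximal common subsequences. They label a prefix with the end of its leftmost embedding and with its *swings*, which measure how far its last letter can move. They merge prefixes with equal labels, and bound the number of labels by showing that swings cannot dominate one another. For s-covers, every letter has a swing that matters. We show in Section 2 that dominated swings can be removed, so that only the last $2\sigma$ letters need to be remembered. This gives the DAG of Section 3 and the operations of Section 4. In Section 5 we prove the lower bounds, the last of which forces the remembered letters to carry a permutation.

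**Related work.** Swings originate in [4]. Hirota and Sakai [7] store maximal common subsequences in a DAG whose nodes combine leftmost and rightmost positions, a device we borrow in Section 4.2. Requiring the occurrences of an s-cover to be disjoint leads to shuffle powers, for which even testing a candidate is NP-complete [12]. Bonizzoni et al. [2] proved it NP-hard to decide whether two strings have a common subsequence containing all of a given set of letters, and Section 5.2 uses the same kind of choice gadget. Packing logarithmically many variables into one entry of a permutation, as in Section 5.3, is in the spirit of [9].

**Preliminaries.** [*String notation*] The input $S[1..n]$ uses all the letters of $\Sigma=\{1,\dots,\sigma\}$, with $\sigma\ge2$. We write $W^R$ for the reverse of $W$, and $W|_\Gamma$ for $W$ with the letters outside $\Gamma$ deleted. Let $S[n+1]=\#$ be a new letter. We denote by $\mathit{end}(p,W)$ the least $q\ge p$ such that $W$ is a subsequence of $S[p+1..q]$, or $\infty$ if there is none. This is nondecreasing in $p$, and
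$$\mathit{end}(p,UV)=\mathit{end}(\mathit{end}(p,U),V).\tag{1}$$

[*Cover notation*] An *embedding* of $C$ in $S$ is a sequence $p_1<\dots<p_{|C|}$ with $S[p_i]=C[i]$. Index $i$ *covers* position $p$ if some embedding has $p_i=p$. Thus $C$ is an s-cover if every position in $[1,n]$ is covered. An s-cover contains every letter of $S$, so a string without repeated letters, including the empty string, is s-primitive.

## 2 Structure of s-Covers

We first recall the properties behind the algorithms of [3], with proofs in our notation. We then give the new property on which our DAG rests.

### 2.1 Known Concepts on s-Covers

Let $C$ be a subsequence of $S$, with leftmost embedding $l_1<l_2<\cdots$ and rightmost embedding $r_1<r_2<\cdots$. We call the interval $[l_i,r_i]$ the *swing* of index $i$. In our example, the swings of $\mathtt{ACG}$ are $[1,3]$, $[2,5]$ and $[4,6]$.

**Lemma 1.** *Index $i$ covers $p$ if and only if $S[p]=C[i]$ and $l_i\le p\le r_i$.*

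*Proof.* Every embedding lies between the leftmost and the rightmost one. Conversely, $l_1,\dots,l_{i-1},p,r_{i+1},\dots,r_{|C|}$ is an embedding. ∎

Let $P$ be a subsequence of $S\#$, with leftmost embedding $l_1,\dots,l_{|P|}$, and set $l_0=0$. We say that $P$ *skips* position $p$ if $l_h<p<l_{h+1}$ for some $h<|P|$. The *owner* of $p$ is then the largest $j\le h$ with $P[j]=S[p]$, if there is one, and the *lag* of $p$ is $h-j$. Appending letters to $P$ changes neither of them.

**Lemma 2.** *A subsequence $C$ of $S$ is an s-cover if and only if every position $p$ skipped by $C\#$ has an owner $j$ with $p\le r_j$. This inequality holds if and only if $\mathit{end}(p,C[j+1..|C|]\,\#)$ is finite.*

*Proof.* The leftmost embedding covers the positions that are not skipped. If a skipped position $p$ is covered by index $i$, then $l_i<p$. So $p$ has an owner $j\ge i$, and $p\le r_i\le r_j$. Conversely, an owner $j$ has $l_j<p$, so it covers $p$ when $p\le r_j$. Finally, since $S[p]=C[j]$, we have $p\le r_j$ exactly when the rest of $C$ fits after $p$. ∎

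**Lemma 3.** *A shortest s-cover has length less than $(2\sigma+2)^\sigma$.*

*Proof.* By composing embeddings, an s-cover of an s-cover of $S$ is an s-cover of $S$. Hence a shortest s-cover is s-primitive. Substrings of an s-primitive string are also s-primitive, because replacing a substring by one of its s-covers yields an s-cover.

Let $\lambda_0=1$ and $\lambda_k=(2k+2)\lambda_{k-1}$. We show by induction that an s-primitive string $W$ with at most $k$ distinct letters is shorter than $\lambda_k$. Otherwise, cut $W$ into $2k+2$ parts of length at least $\lambda_{k-1}$. By induction, each part contains all $k$ letters. Let $F$ and $L$ list the letters in order of first and of last occurrence in $W$. Then $FL$ has these two embeddings:

- $F$ at the first occurrences, and one letter of $L$ in each of the parts $2,\dots,k+1$;
- one letter of $F$ in each of the parts $k+2,\dots,2k+1$, and $L$ at the last occurrences.

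By Lemma 1, the letters of $F$ cover the first $k+1$ parts and those of $L$ cover the others. So $FL$ is a proper s-cover of $W$, a contradiction. ∎

### 2.2 Dominated Swings

In an arbitrary s-cover, the owner of a position may lie far back. We now show that this cannot happen in a shortest one.

**Definition 4.** A subsequence $P$ of $S\#$ is *thin* if every position it skips has an owner and has lag less than $2\sigma$.

**Lemma 5.** *If $C$ is a shortest s-cover, then $C\#$ is thin.*

*Proof.* Suppose that a position $p$, with $l_h<p<l_{h+1}$, has owner $j\le h-2\sigma$. By Lemma 2, every $i\in[j,h]$ satisfies $l_i<p\le r_j\le r_i$. There are at least $2\sigma+1$ such indices, so three of them, $a<b<c$, carry the same letter.

The swings of $a$ and $c$ both contain $p$. Their union is therefore the interval $[l_a,r_c]$, which contains the swing of $b$. By Lemma 1, every position covered by $b$ is also covered by $a$ or $c$. Now delete $C[b]$. Every embedding of $C$ restricts to an embedding of the shorter string, so the remaining indices cover all that they covered before. We obtain a shorter s-cover, a contradiction. ∎

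## 3 A Compact DAG for Thin s-Covers

The trie of all the candidates allowed by Lemma 3 can be very large. In this section we merge its nodes into a graph $\mathsf{SDAG}(S)$. We define the merging in Section 3.1, build the graph in Section 3.2, and show in Section 3.3 that a part of size linear in $n$ suffices to find a shortest s-cover.

### 3.1 Equivalence Relation for Defining SDAG

We give a thin string $P$ the label $\mathit{ID}(P)=\langle l,W,o\rangle$, where:

- $l=\mathit{end}(0,P)$;
- $W$ consists of the last $\min\{|P|,2\sigma\}$ letters of $P$;
- the *reach* $o$ is the maximum of $l$ and of the values $\mathit{end}(p,P[j+1..|P|])$, over the skipped positions $p$ with their owners $j$.

The reach tells how far the last letter of $P$ must be able to swing for all the skipped positions to be covered. We call $P$ *live* if it is thin and its reach is finite. Prefixes of live strings are live. By Lemma 2, $C\#$ is live if and only if it is thin and $C$ is an s-cover.

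**Lemma 6.** *Let $P\in\Sigma^*$ be live, with $\mathit{ID}(P)=\langle l,W,o\rangle$. Let $c\in\Sigma\cup\{\#\}$ and $l'=\mathit{end}(l,c)$. Then $Pc$ is thin if and only if $l'$ is finite and every letter $d$ of $S[l+1..l'-1]$ occurs in $W$. In that case $\mathit{ID}(Pc)=\langle l',W',o'\rangle$, where $W'$ is $Wc$ truncated to its last $2\sigma$ letters and*
$$o'=\max\Big\{\mathit{end}(o,c),\ \max_d\ \mathit{end}(p_d,W_d\,c)\Big\}.\tag{2}$$
*Here $d$ ranges over the letters of $S[l+1..l'-1]$, $p_d$ is the last occurrence of $d$ before $l'$, and $W_d$ is the part of $W$ after its last $d$.*

*Proof.* The newly skipped positions are those strictly between $l$ and $l'$. Such a position has an owner, with lag less than $2\sigma$, exactly when its letter occurs in $W$.

By (1), each term in the reach of $P$ is replaced by its image under $\mathit{end}(\cdot,c)$. By monotonicity, the largest image is $\mathit{end}(o,c)$. The new positions with letter $d$ all have the same owner, which is followed in $Pc$ by $W_d\,c$. Among them, $p_d$ gives the largest term. ∎

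Two live strings with the same label therefore have the same live extensions, and these again have equal labels. This lets us identify them.

**Definition 7.** The nodes of $\mathsf{SDAG}(S)$ are the labels of the live strings in $\Sigma^*$, plus a target. The source is $\langle0,\varepsilon,0\rangle$. Whenever $Pc$ is live, an edge with letter $c$ leaves $\mathit{ID}(P)$. It enters the target if $c=\#$, and $\mathit{ID}(Pc)$ otherwise.

### 3.2 Direct Construction of SDAG

We explore the graph from the source. At each new node we apply Lemma 6 to every $c\in\Sigma\cup\{\#\}$, and keep the edge if the extension is thin and $o'$ is finite.

**Corollary 8 (Correctness).** *The graph is acyclic, and its source-to-target paths spell each live string $C\#$ exactly once. Every such $C$ is an s-cover, and all shortest s-covers are among them.*

*Proof.* The value $l$ increases along every edge, and the edges leaving a node have distinct letters. By induction with Lemma 6, a string can be read from the source exactly when it is live. The last claim follows from Lemmas 2 and 5. ∎

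**Complexity.** There are at most $(n+1)^2(\sigma+1)^{2\sigma}$ labels. In $O(\sigma n)$ time we tabulate the next and previous occurrence of each letter from each position. Then (2) can be evaluated in $O(\sigma^2)$ time, so the construction takes $2^{O(\sigma\log\sigma)}n^2$ time.

### 3.3 Linear Size of the Pareto Frontier

If one shortest s-cover is enough, we can save a factor of $n$. Among the strings with the same $l$ and $W$, only the Pareto frontier of length and reach matters.

**Lemma 9.** *A shortest s-cover can be found in $2^{O(\sigma\log\sigma)}n$ time.*

*Proof.* For $i=0,1,\dots$ and each pair $(l,W)$, we store the least $o$ such that some live string of length $i$ has label $\langle l,W,o\rangle$, with a back pointer to spell that string.

In Lemma 6, the thinness test, $l'$ and $W'$ do not depend on $o$, and $o'$ is nondecreasing in $o$. Hence, if $Pc$ is live, so is the extension by $c$ of the stored string with the same $i,l,W$ as $P$. That extension has the same $l',W'$ and no larger reach. Layer $i+1$ is thus obtained by extending only the entries of layer $i$.

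We stop at the first layer in which some entry can be extended by $\#$. By Corollary 8, this entry spells a shortest s-cover. By Lemma 3 there are at most $(2\sigma+2)^\sigma$ layers. Each has at most $(n+1)(\sigma+1)^{2\sigma}$ entries, and each entry takes $O(\sigma^3)$ time. ∎

## 4 Efficient Operations on s-Covers

### 4.1 Storing the Shortest s-Covers

Two breadth-first searches identify the edges of $\mathsf{SDAG}(S)$ that lie on a shortest source-to-target path. We discard the others. By Corollary 8, the remaining paths correspond bijectively to the shortest s-covers. As in [5, Section 4], we can count them by summing over out-neighbors, and list them in lexicographic order by a depth-first search.

### 4.2 Counting All s-Covers

For s-covers that need not be thin, we record one swing per letter. A node is now a pair $(l,\rho)$, where $\rho(d)$ is $0$ or an occurrence of $d$ in $S$. It stands for the right end of the swing of the last $d$ read. The source has $l=0$ and $\rho\equiv0$.

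Let $r=\max_d\rho(d)$. For $q\in[r+1,n+1]$, let $c=S[q]$ and $l'=\mathit{end}(l,c)$. We add an edge with letter $c$ if both of the following hold:

1. $r=0$, or the letter $S[r]$ does not occur strictly between $r$ and $q$;
2. every $p$ with $l<p<l'$ satisfies $p\le\rho(S[p])$.

The edge enters the target if $q=n+1$. Otherwise it enters $(l',\rho')$, where $\rho'$ is $\rho$ with $\rho(c)$ replaced by $q$. Every reachable node has $l\le r$, so $l'\le q$ is finite.

Along a source-to-target path, the values $q$ form an embedding of the string $C\#$ being spelled. Condition 1 holds throughout exactly when this is the rightmost embedding, so each string is spelled at most once. Given this, condition 2 is the criterion of Lemma 2. The paths are therefore in bijection with the s-covers. There are $O(n^{\sigma+1})$ nodes, and the path counts have $O(n)$ bits. We have proved the following.

**Theorem 10.** *Given a string of length $n$ with $\sigma$ distinct letters, we can:*

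- *find a shortest s-cover, and test s-primitivity, in $2^{O(\sigma\log\sigma)}n$ time;*
- *build a DAG spelling each shortest s-cover exactly once in $2^{O(\sigma\log\sigma)}n^2$ time;*
- *count all s-covers in $n^{\sigma+O(1)}$ time.*

## 5 Lower Bounds

All our reductions use one construction: a sequence of blocks such that, in every proper s-cover, the letters taken from the blocks swing from one block to the next.

### 5.1 Modeling a Table as a String

**Lemma 11.** *Let $C$ be an s-cover of $S$, and let $\Gamma$ be a set of letters. Call* pieces *the possibly empty substrings into which the letters of $\Gamma$ cut a string.*

1. *If $C|_\Gamma=S|_\Gamma$ and all pieces of $S$ are s-primitive, then $C=S$.*
2. *If $S|_\Gamma$ and all pieces of $S$ are s-primitive, then $S$ is s-primitive.*
3. *Let $x$ and $y$ each occur exactly twice in $S$, with some $y$ between the two $x$'s. If $x$ occurs once in $C$, then so does $y$.*

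*Proof.* (1) Every embedding matches the letters of $\Gamma$ in the same way. So each piece of $C$ is an s-cover of the corresponding piece of $S$, and hence equals it.

(2) Restricting the embeddings shows that $C|_\Gamma$ is an s-cover of $S|_\Gamma$. Thus (1) applies to every $C$.

(3) Otherwise every embedding uses both $y$'s, so the number of $y$'s before the image of $x$ is always the same. Then one of the two $x$'s is not covered. ∎

A *table* over an alphabet $K$ has rows $0,\dots,T$ and columns $1,\dots,m$. Each cell holds a string $R_{t,j}$ over $K$ without repeated letters. A *selection* picks, for each *round* $t\in[1,T]$ and each column $j$, a common subsequence $D_{t,j}$ of $R_{t-1,j}$ and $R_{t,j}$.

A letter of $R_{t,j}$ is *served* if round $t$ picks it in some column $j'\ge j$, or round $t+1$ picks it in some column $j'\le j$. The selection is *complete* if every letter of every cell is served.

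**Lemma 12.** *From a table we can build, in polynomial time, a string with at most $|K|+3m+T+1$ distinct letters whose proper s-covers are in bijection with the complete selections.*

*Proof.* We add *markers* $e_0,\dots,e_T$ and *separators* $g_j^t$ for $j\in[1,m]$, with superscripts taken modulo 3. Define the blocks
$$B_t=\prod_{j=1}^m g_j^{t}\,g_j^{t+1}\,R_{t,j},$$
omitting $g_j^t$ when $t=0$ and $g_j^{t+1}$ when $t=T$. The string is
$$S=e_0\,B_0\;e_1e_0\,B_1\;e_2e_1\,B_2\;\cdots\;e_Te_{T-1}\,B_T\;e_T .$$
Each block is s-primitive by Lemma 11(2), with $\Gamma$ the set of separators.

Let $C$ be a proper s-cover. By Lemma 11(1), some marker occurs only once in $C$. Between the two copies of $e_t$ lie copies of $e_{t-1}$ and $e_{t+1}$, whenever these exist. So by Lemma 11(3), every marker occurs once in $C$. Both of its copies are covered, hence the leftmost embedding uses the first copy and the rightmost embedding uses the second. It follows that
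$$C=e_0D_1e_1D_2\cdots D_Te_T,$$
where the leftmost embedding places $D_t$ in $B_{t-1}$ and the rightmost places it in $B_t$. By Lemma 1, only $D_t$ and $D_{t+1}$ can cover positions of $B_t$.

The only separators shared by $B_{t-1}$ and $B_t$ are those with superscript $t$, so $D_t$ contains no others. Thus $D_{t+1}$ cannot cover the letter $g_j^t$ of $B_t$, and $D_t$ must contain it. Therefore
$$D_t=g_1^tD_{t,1}\;g_2^tD_{t,2}\cdots g_m^tD_{t,m}$$
for some selection.

Conversely, every selection defines such a string $C\ne S$, and distinct selections define distinct strings. This $C$ has an embedding using all first copies of the markers, and one using all second copies. Moreover, $D_t$ has exactly one embedding in each of $B_{t-1}$ and $B_t$. This determines the leftmost and rightmost embeddings of $C$, which together cover all markers and separators. The swing of a letter of $D_{t,j}$ runs from its copy in $R_{t-1,j}$ to its copy in $R_{t,j}$. By Lemma 1, a letter of a cell is covered exactly when it is served. ∎

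We describe tables by two kinds of items:

- An *offer* $(X,X')$ in round $t$ and column $j$ sets $R_{t-1,j}=X$ and $R_{t,j}=X'$.
- A *demand* $X$ in row $t$ and column $j$ sets $R_{t,j}=X$.

All other cells are empty, and two items in the same column will always have an empty cell between them. A selection then picks a common subsequence from each offer, and nothing else.

### 5.2 Hardness over General Alphabets

**Theorem 13.** *Deciding whether a string has a proper s-cover is NP-complete. Counting its s-covers is #P-complete.*

*Proof.* Lemma 1 gives membership in NP and in #P. Let $X_i,X_i'$, for $i\in[1,q]$, be strings over $K$ without repeated letters, and let $Z$ list all the letters of $K$. Consider this table:

| row | *start* | $1$ | $\cdots$ | $q$ | *finish* | *check* |
|---|---|---|---|---|---|---|
| 0 | | | | | $Z$ | |
| 1 | | $X_1$ | $\cdots$ | $X_q$ | $Z$ | $Z$ |
| 2 | $Z$ | $X'_1$ | $\cdots$ | $X'_q$ | | |
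| 3 | $Z$ | | | | | |

Row 0 forces round 1 to pick all of $Z$, and row 3 forces round 3 to do the same. These two picks serve every cell except the one in column *check*, which only round 2 can serve. So the complete selections correspond to the choices of one common subsequence for each pair $(X_i,X_i')$ such that every letter of $K$ is used.

Given a CNF formula without tautological clauses, let $K$ be its set of clauses. Let $P_i$ and $N_i$ list the clauses in which variable $i$ occurs positively and negatively. Set $X_i=P_iN_i$ and $X_i'=N_iP_i$. Their common subsequences are the subsequences of $P_i$ and those of $N_i$. Hence a complete selection exists if and only if the formula is satisfiable.

Given a bipartite graph with sides $[1,q]$ and $K$, where $|K|=q$, let $X_i$ list the neighbors of $i$ and set $X_i'=X_i^R$. Each pair contributes at most one letter, so the complete selections are the perfect matchings. By Lemma 12, the number of s-covers is one more than the number of perfect matchings, which is #P-hard to compute [11]. ∎

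**Theorem 14.** *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish s-primitive strings of length $n$ from those having an s-cover of length at most $n^\varepsilon$.*

*Proof.* Let $S_1$, of length $L$, be the string built above from a formula. To obtain $S_{d+1}$, take $S_1$ over a fresh alphabet. Insert a copy of $S_d$ after each position from the first $e_1$ to the second $e_1$, inclusive. There are $|B_1|+4\ge L/4$ such positions, since $B_1$ is the longest of the four blocks. For fixed $d$, the length $n$ of $S_d$ is thus polynomial in $L$ and at least $(L/4)^d$.

If the formula is unsatisfiable, every $S_d$ is s-primitive, by induction and Lemma 11(2).

Otherwise, let $C_1$ be a proper s-cover of $S_1$, and suppose that $C_d$ is an s-cover of $S_d$. Form $C_{d+1}$ by inserting $C_d$ after the single $e_1$ of the fresh copy of $C_1$. Both extreme embeddings of $C_1$ extend to $C_{d+1}$, because each $e_1$ is followed by a copy of $S_d$. By Lemma 1, the positions of the fresh $S_1$ remain covered. To cover any copy of $S_d$, use the leftmost embedding of $C_1$ up to $e_1$, any embedding of $C_d$ in that copy, and the rightmost embedding for the rest.

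So $S_d$ has an s-cover of length at most $dL\le4d\,n^{1/d}$. For $d>1/\varepsilon$ and large $L$, this is at most $n^\varepsilon$. ∎

### 5.3 Optimal Dependence on the Alphabet

By sparsification [8], ETH implies that 3-SAT with $N$ variables and $O(N)$ clauses has no $2^{o(N)}$-time algorithm. The same holds when clauses have at most three literals and each variable occurs in at most three clauses: replace the occurrences of each variable by copies joined in a cycle of implications [10].

**Theorem 15.** *Unless ETH fails, s-primitivity cannot be tested in $2^{o(\sigma\log\sigma)}n^{O(1)}$ time.*

*Proof.* Take such a formula with $N\ge4$ variables. Let $b=\lfloor\frac12\log_2N\rfloor$, and split the variables into $k=\lceil N/b\rceil$ groups of size at most $b$. An assignment gives each group a *value* in $\{0,1\}^b$, where surplus bits are ignored.

We try every multiset $\{v_1,\dots,v_k\}$ of values. There are at most $(k+1)^{2^b}=2^{o(N)}$ of them. For each, we build a table that has a complete selection if and only if, for some permutation $\pi$, giving $v_a$ to group $\pi(a)$ for all $a$ satisfies the formula.

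*The letters.* A group meets at most $3b$ clauses, and a clause meets at most three groups. We can therefore color the clauses greedily with $U=9b$ colors so that clauses of the same color share no group. We name a clause $z_i$, where $i$ is the first group it meets. Names are distinct within each color. Let $Z_u$ list the names of the clauses of color $u$, and let $Z=z_1\cdots z_k$. A letter $y_a$ stands for the value $v_a$, and $Y=y_1\cdots y_k$.

*The table.* There are $T=3U$ rounds. From left to right, the columns are

$$\textit{start},\ \text{barrier }0,\ \text{group }1,\ \text{barrier }1,\ \dots,\ \text{group }k,\ \text{barrier }k,\ \textit{finish},\ \textit{check}.$$

Each barrier consists of two columns, numbered $0,1$, and each group of three, numbered $0,1,2$. The items are as follows.

1. For each color $u\in[1,U]$, we offer $(Z,Z)$ in round $3u-2$ and column *finish*, and also in round $3u$ and column *start*. In rounds $1$ and $T$, we use $ZY$ in place of $Z$.
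2. For each $t\in[2,T-1]$ and each group $i$, we make an offer in round $t$, in column $t\bmod3$ of that group. It is $(Y,Y^R)$, with one exception. Suppose that $t=3u-1$ and group $i$ meets a clause of color $u$, named $z$. Let $G$ list the letters $y_a$ whose value, given to group $i$, makes a literal of this clause true. Let $H$ list the other letters of $Y$. The offer is then $(H\,z\,G,\ z\,G^RH^R)$.
3. For each $t\in[2,T-2]$, we demand $Y$ in row $t$, in column $t\bmod2$ of every barrier.
4. For each color $u$, we demand $Z_u$ in row $3u-2$ and column *check*.

Items in the same column are separated by empty cells, as required. An offer of type 2 yields at most one letter $y_a$, and it can yield both $z$ and $y_a$ exactly when $y_a$ occurs in $G$.

*From a selection to an assignment.* Consider a complete selection, and let $t\in[2,T-2]$. Rounds $t$ and $t+1$ can pick letters of $Y$ only in group columns. In row $t$, the demand at barrier $0$ can thus be served only by round $t$, and the demand at barrier $k$ only by round $t+1$. So every round in $[2,T-1]$ picks all $k$ letters of $Y$, necessarily one per group. Let $\pi_t(a)$ be the group in which round $t$ picks $y_a$.

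For $t\in[2,T-2]$, round $t$ cannot serve $y_a$ at barrier $\pi_t(a)$ of row $t$. Round $t+1$ must do so, which gives $\pi_{t+1}(a)\le\pi_t(a)$. This holds for every $a$, and both maps are permutations. Hence all the $\pi_t$ equal one permutation $\pi$.

Only round $3u-1$ can serve the demand $Z_u$, and all of its offers are of type 2. So the name of each clause of color $u$ is picked in some group $\pi(a)$, together with $y_a$. The value $v_a$ then satisfies that clause.

*From an assignment to a selection.* Suppose that $\pi$ satisfies the formula. Pick every offer of type 1 in full. From each offer of group $\pi(a)$, pick $y_a$, preceded by $z$ whenever possible.

The letters of $Y$ in rows $0$ and $1$ are served by round $1$. Those in rows $T-1$ and $T$ are served by round $T$. In any other row $t$, the copies of $y_a$ to the left of group $\pi(a)$ are served by round $t$, and those to its right by round $t+1$. The two copies inside that group are served by their own offers.

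The letters of $Z$ in an offer of type 1 are served by that offer. Those in offers of type 2 lie in some row $3u-2$ or $3u-1$. In the first case they are served by round $3u-2$ from column *finish*, and in the second by round $3u$ from column *start*. Finally, round $3u-1$ serves the demand $Z_u$, since all clauses of color $u$ are satisfied.

*Size.* The table has $2k$ letters, $O(k)$ columns and $O(\log N)$ rounds. Lemma 12 turns it into a string of polynomial length with $\sigma=O(N/\log N)$, so that $\sigma\log\sigma=O(N)$. Running the assumed test on all $2^{o(N)}$ strings would decide the formula in $2^{o(N)}$ time. ∎

## 6 Conclusions

We determined the complexity of testing s-primitivity, finding a shortest s-cover, and counting s-covers. All three problems are hard over general alphabets, and polynomial over every fixed one. Merging prefixes by their swings reduces the dependence on the alphabet for the first two from doubly exponential to $2^{O(\sigma\log\sigma)}$, which is optimal under ETH. We do not know whether all s-covers can be counted in $f(\sigma)\,n^{O(1)}$ time.
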